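# Kobayashi hyperbolic bracket generating distributions homogeneous under solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Kobayashi hyperbolic holomorphic bracket generating distributions that admit a transitive solvable Lie group. They correspond bijectively to a recursively defined class of Lie algebras extending the normal $j$-algebras of Piatetski-Shapiro. The weights $1,\frac12$ of a Siegel domain are replaced by the whole sequence $1,\frac12,\frac14,\dots$, and all of these occur. For solvable groups, we also prove that the absence of horizontal entire curves implies complete hyperbolicity and the existence of a negatively curved homogeneous metric.

## 1. Introduction

Let $M$ be a connected complex manifold and $D\subset T_M$ a holomorphic subbundle whose local sections generate $T_M$ under brackets. We call $(M,D)$ a *directed manifold*, and a holomorphic map into $M$ *horizontal* if it is tangent to $D$. Entire curves are nonconstant by convention. Seo [S] defined a pseudo-distance $d_{M,D}$ using chains of horizontal discs; its infinitesimal version is due to Demailly [De]. The pair $(M,D)$ is *(complete) Kobayashi hyperbolic* if $d_{M,D}$ is a (complete) distance.

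For $D=T_M$, Nakajima [N2] proved that every homogeneous hyperbolic manifold is a Siegel domain. The case of solvable groups was treated in [KS, N1]. Seeking a directed analogue, Seo showed that linear semisimple groups yield exactly the canonical flag domains with their superhorizontal distributions. Siegel domains, however, come from solvable groups. For such groups and $D\ne T_M$ there are examples, such as the contact lift of the ball in [BMU], but to our knowledge no classification has been published. We give one here, with no assumption on $D$ or on the isotropy group.

A *triple* $\mathbf t=(\mathfrak g,\mathfrak q,\mathfrak f)$ consists of a real solvable Lie algebra $\mathfrak g$, a complex subalgebra $\mathfrak q\subset\mathfrak g^{\mathbb C}$ and a complex subspace $\mathfrak f\supset\mathfrak q$ such that
$$\mathfrak q+\bar{\mathfrak q}=\mathfrak g^{\mathbb C},\qquad[\mathfrak q,\mathfrak f]\subset\mathfrak f,\qquad \mathfrak f\text{ generates }\mathfrak g^{\mathbb C}.$$
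If $\mathfrak g\cap\mathfrak q=0$, the simply connected group $G$ becomes a directed manifold, with left invariant $T_G=\mathfrak g^{\mathbb C}/\mathfrak q$ and $D=\mathfrak f/\mathfrak q$. We call $\mathfrak g$ *split* if every $\operatorname{ad}X$ has real eigenvalues.

**Definition 1.1.** The zero triple is the *Siegel triple of rank $0$*. A triple with $\mathfrak g$ split and $\mathfrak g\cap\mathfrak q=0$ is a *Siegel triple of rank $r\ge1$* if there are $h,e\in\mathfrak g$ with $[h,e]=e$ for which the following holds. The map $\operatorname{ad}h$ is diagonalizable with eigenvalues $\lambda\ge0$. Indexing its eigenspaces by $\lambda$, the spaces
$$\mathfrak p=\operatorname{Ad}(\exp(-ie))\mathfrak q,\qquad\mathfrak d=\operatorname{Ad}(\exp(-ie))\mathfrak f$$
satisfy:

- **(S1)** $\mathfrak p\cap\bar{\mathfrak p}=\mathbb Ch$ and $\mathfrak g^{\mathbb C}=(\mathfrak p+\bar{\mathfrak p})\oplus\mathbb Ce$.
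- **(S2)** $\mathfrak d_1=\mathfrak p_1\oplus\mathbb Ce$, and $\mathfrak d_\lambda=\mathfrak p_\lambda$ unless $\lambda\in\{0,1,\frac12,\frac14,\frac18,\dots\}$.
- **(S3)** $[x,\bar x]\ne0$ for $0\ne x\in E_\lambda:=\mathfrak d_\lambda\cap\bar{\mathfrak p}$ and $0<\lambda<1$. For $\lambda=\frac12$, $i[x,\bar x]$ is a positive multiple of $e$.
- **(S4)** $(\mathfrak g_0/\mathbb Rh,\ \mathfrak p_0/\mathbb Ch,\ \mathfrak d_0/\mathbb Ch)$ is a Siegel triple of rank $r-1$.

The directed manifold defined by a Siegel triple is called a *directed Siegel domain*.

**Theorem 1.2.** *Let a connected solvable Lie group act transitively on a directed manifold $(M,D)$ by automorphisms. The following are equivalent.*

- *(a) $M$ contains no horizontal entire curve.*
- *(b) $(M,D)$ is Kobayashi hyperbolic.*
- *(c) $(M,D)$ is complete Kobayashi hyperbolic.*
- *(d) $D$ has a Hermitian metric of negative holomorphic sectional curvature that is invariant under a simply transitive group of automorphisms.*
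- *(e) $(M,D)$ is isomorphic to a directed Siegel domain.*

*In this case $M$ is biholomorphic to a contractible domain in $\mathbb C^n$.*

**Theorem 1.3.** *Two directed Siegel domains are isomorphic if and only if their Siegel triples are isomorphic.*

**Corollary 1.4.** *Let $(M,D)$ be Kobayashi hyperbolic and homogeneous under a connected linear Lie group, not necessarily solvable. Then $M$ is contractible if and only if $(M,D)$ is a directed Siegel domain.*

The weights below $\frac12$ are a new phenomenon. Section 4 realizes every finite chain of them. The resulting manifolds carry no invariant closed $(1,1)$-form that is positive on $D$, unlike bounded homogeneous domains and canonical flag domains. We do not classify the non-contractible manifolds whose groups are neither solvable nor semisimple.

The use of an abelian ideal and a pair $(h,e)$ comes from [VGP, PS, N1]. Removing rotations from a solvable group is a standard device in the Kähler case [Do]. The main obstacle here is that the ideal may be transverse to $D$, so that its orbits need not be hyperbolic or convex. We overcome this by inducting on a weaker property, the absence of *null curves*.

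Section 2 introduces null curves. Section 3 constructs the negatively curved metric, and Section 4 gives examples. Section 5 proves the three results above.

Throughout, $G^{\mathbb C}$ is simply connected, and capital letters denote the connected subgroups corresponding to German letters. These subgroups are closed and simply connected, and their homogeneous spaces, in the complex case, are biholomorphic to Euclidean spaces.

## 2. Triples and null curves

### 2.1. Opposite points

Given a triple $\mathbf t$, let $Z=G^{\mathbb C}/Q$, with base point $o$ and the invariant distribution defined by $\mathfrak f/\mathfrak q$. Let $M(\mathbf t)$ be the open orbit $G\cdot o$. If $G$ acts transitively on $(M,D)$, we obtain a triple by taking $\mathfrak q$ to be the kernel of $\mathfrak g^{\mathbb C}\to T_{M,o}$ and $\mathfrak f$ the preimage of $D_o$. The universal cover of $M$ then covers $M(\mathbf t)$.

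An induction on the length of brackets shows that
$$\mathfrak f=\mathfrak q+C\quad\Longrightarrow\quad\mathfrak g^{\mathbb C}=\mathfrak q+\langle C\rangle,\tag{2.1}$$
where $\langle C\rangle$ is the subalgebra generated by the subspace $C$.

**Lemma 2.1.** *The set $\mathcal O=\bar QQ$ equals $\{g:\operatorname{Ad}(g)\mathfrak q+\bar{\mathfrak q}=\mathfrak g^{\mathbb C}\}$. Its complement is the zero set of a holomorphic function on $G^{\mathbb C}$.*

*Proof.* Let $m=\dim G^{\mathbb C}$. The action of $\bar Q\times Q$ maps $\Lambda^m(\bar{\mathfrak q}\oplus\mathfrak q)$ onto a nonzero finite dimensional module of sections of the trivial bundle $\Lambda^mT_{G^{\mathbb C}}$. By Lie's theorem this module contains an eigenvector. The eigenvector has no zero on open orbits and vanishes on all other orbits. The complement of its zero set is connected, so there is exactly one open orbit. ∎

Two points $gQ$ and $g'Q$ are *opposite* if $\bar g'^{-1}g\in\mathcal O$. This relation is $G$-invariant. A point is opposite to itself exactly when its $G$-orbit is open. Hence $M(\mathbf t)$ is the component of $o$ in the set of self-opposite points.

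A *null curve* is a horizontal entire curve in $M(\mathbf t)$ any two of whose points are opposite. A triple is *anisotropic* if it has no null curve. Condition (a) implies this property.

### 2.2. Properties of anisotropic triples

**Lemma 2.2.** *Let $\mathbf t$ be anisotropic, and suppose that $\mathfrak g$ acts faithfully on $Z$. Then every derivation $\delta$ of $\mathfrak g$ that has real eigenvalues and preserves $\mathfrak q$ and $\mathfrak f$ is zero. Likewise, if $X\in\mathfrak g\cap\mathfrak q$ and $\operatorname{ad}X$ has real eigenvalues, then $X=0$.*

*Proof.* The automorphisms $\varphi_s=e^{s\delta}$, $s\in\mathbb R$, act on $Z$ and preserve $o$, the distribution and opposition. For both assertions it suffices to show that this action is trivial. By the Jordan decomposition we may assume that $\delta$ is diagonalizable or nilpotent.

Let $\delta$ be diagonalizable. Suppose that $x\in\mathfrak f\setminus\mathfrak q$ is an eigenvector with nonzero eigenvalue. Points near $o$ are pairwise opposite, and $\varphi_s$ rescales the curve $\exp(\zeta x)o$. So this curve is null, a contradiction. Hence $\mathfrak g^{\mathbb C}=\mathfrak q+\ker\delta$ by (2.1), and $\varphi_s$ acts trivially.

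Let $\delta$ be nilpotent. It maps $\mathfrak g$ into the nilradical $\mathfrak n$. Take a holomorphic map $c:\mathbb C\to G^{\mathbb C}$ with $c(0)=1$ and $c^{-1}c'\in\mathfrak f$. Then
$$c^{-1}\varphi_s(c)=\exp\big(s\operatorname{Ad}(c^{-1})\delta\big)\exp(-s\delta)$$
lies in $N^{\mathbb C}$. It is polynomial in $s$, of bounded degree, because $\mathfrak n^{\mathbb C}+\mathbb C\delta$ is nilpotent. Let $\nu(s,\zeta)$ be its image in polynomial coordinates on $N^{\mathbb C}/(N^{\mathbb C}\cap Q)^0\cong\mathbb C^m$. Thus $\nu(s,0)=\nu(0,\zeta)=0$.

Suppose that $\nu\ne0$. Let $\alpha>0$ be the largest ratio $j/l$ over the monomials $s^j\zeta^l$ occurring in $\nu$. As $s\to\infty$, $\nu(s,s^{-\alpha}\zeta)$ converges to a nonconstant polynomial and $c(s^{-\alpha}\zeta)\to1$. So the curves $\varphi_s(c(s^{-\alpha}\zeta))o$ converge to a horizontal entire curve through $o$. On each bounded disc their points are pairwise opposite for large $s$. By Lemma 2.1 and Hurwitz's theorem the limit is null, a contradiction.

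Thus $\varphi_s$ fixes $c(1)o$. These points are dense in $Z$: the set $\exp\mathfrak f$ generates $G^{\mathbb C}$, and piecewise constant maps $[0,1]\to\mathfrak f$ can be approximated in $L^1$ by polynomials. ∎

An ideal $\mathfrak b\subset\mathfrak g$ is *complete* if $B^{\mathbb C}\subset\mathcal O$. Since $B^{\mathbb C}$ is normal, this means that $B^{\mathbb C}\mathcal O=\mathcal O$. So there is a largest complete ideal, and the quotient by it is *reduced*, meaning that it has no nonzero complete ideal. In a reduced triple $\mathfrak g$ acts faithfully on $Z$.

**Lemma 2.3.** *Let $\mathbf t$ be anisotropic, $\mathfrak b$ a complete ideal, and $\mathbf t'$ the image of $\mathbf t$ modulo $\mathfrak b$. Then $\mathfrak f\cap\mathfrak b^{\mathbb C}\subset\mathfrak q$, so that $\mathfrak f/\mathfrak q\cong\mathfrak f'/\mathfrak q'$. The map $M(\mathbf t)\to M(\mathbf t')$ is a bundle with fibre $\mathbb C^k$, along which horizontal entire curves lift horizontally. The triple $\mathbf t'$ is anisotropic.*

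*Proof.* For $x\in\mathfrak f\cap\mathfrak b^{\mathbb C}$ the points $\exp(\zeta x)o$ are pairwise opposite, so $x\in\mathfrak q$. Two points of $Z$ are opposite exactly when their images in $Z'$ are. Hence $M(\mathbf t)$ is the full preimage of $M(\mathbf t')$. To lift a horizontal curve, lift it to $G'^{\mathbb C}$, lift its logarithmic derivative from $\mathfrak f'$ to $\mathfrak f$, and integrate. The lift of a null curve is null. ∎

## 3. Directed Siegel domains and negative curvature

Suppose that $\mathfrak g\cap\mathfrak q=0$, and identify $D_o$ with $\mathfrak e=\mathfrak f\cap\bar{\mathfrak q}$. For $x,y\in\mathfrak e$, let $B_xy\in\mathfrak e$ be the component of $[y,\bar x]$ in $\mathfrak f=\mathfrak e\oplus\mathfrak q$. This is linear in $y$ and antilinear in $x$.

A horizontal disc $f$ in $G$ satisfies $f^{-1}df=a\,d\zeta+\bar a\,d\bar\zeta$ with $a\in\mathfrak e$. The Maurer–Cartan equation becomes $\bar\partial a=B_aa$. For any Hermitian inner product on $\mathfrak e$, differentiation gives
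$$\partial\bar\partial|a|^2=|\partial a+B_a^*a|^2+K(a),$$
where
$$K(x)=2\operatorname{Re}\langle B_{B_xx}\,x,x\rangle+|B_xx|^2-|B_x^*x|^2.\tag{3.1}$$
Here $\partial a+B_a^*a$ is the Chern derivative of $a$. Up to a positive normalizing factor, the holomorphic sectional curvature is $-K(x)/|x|^4$.

**Proposition 3.1.** *For every Siegel triple there is an inner product on $\mathfrak e$ with $K(x)>0$ for all $x\ne0$.*

*Proof.* We use induction on the rank. The ideal $\mathfrak g_{>1}$ has complexification $\mathfrak p_{>1}\oplus\bar{\mathfrak p}_{>1}$, and $\mathfrak p_{>1}=\mathfrak d_{>1}$ is stable under $\operatorname{ad}e$. Dividing by $\mathfrak g_{>1}$ therefore changes neither $\mathfrak e$ nor $B$. So we may assume that $e$ commutes with $\mathfrak g_{>0}$.

The projection to the triple in (S4) gives a surjection $\mathfrak e\to\mathfrak e_0$ compatible with $B$. Its kernel is
$$\mathfrak e'=V_0\oplus\dots\oplus V_k,\qquad V_0=\mathbb C\varepsilon,\quad\varepsilon=-(h+ie),\quad V_j=E_{2^{-j}}\ \ (j\geq1).$$
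A sum of two distinct powers of $2$ is not a power of $2$. Hence (S2) shows that, for $x=b\varepsilon+\sum_{j\geq 1} x_j$ and $y$ in $\mathfrak e'$,
$$B_xy=\bar b\Lambda y+N_xy,\qquad\Lambda|_{V_j}=2^{-j},\qquad N_xy=\sum_{j\ge1}\beta_j(y_j,x_j),\tag{3.2}$$
with sesquilinear maps $\beta_j:V_j\times V_j\to V_{j-1}$. Note that $\varepsilon\equiv-2ie$ modulo $\mathfrak q$. By (S3), $\beta_j(x_j,x_j)\ne0$ for $x_j\ne0$, and $\beta_1(x_1,x_1)$ is a positive multiple of $\varepsilon$.

*The fibre.* Make the $V_j$ orthogonal, with $|\varepsilon|=1$. By rescaling the norms on $V_1,V_2,\dots$ in turn, we can replace $\beta_j$ by $t^j\beta_j$ in orthonormal coordinates, for any $t>0$. Put $w=N_xx$, and write its component in $V_0$ as $H\varepsilon$, so that $H\ge0$. Substituting (3.2) in (3.1), computed on $\mathfrak e'$, gives
$$K'(x)=2(|b|^2+H)\langle\Lambda x,x\rangle+2\operatorname{Re}\langle w,\bar b\Lambda x\rangle+|w|^2+2\operatorname{Re}\langle N_wx,x\rangle-|N_x^*x|^2.$$
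Since $0<\Lambda\le1$, the second term has modulus at most $\frac32|b|^2\langle\Lambda x,x\rangle+\frac23|w|^2$. Put $x_0=b\varepsilon$ and $\mu=\max_jt^{j/2}|x_j|$. The first three terms then add up to at least
$$\tfrac12|b|^4+\tfrac13|w|^2\ge c\mu^4,$$
with $c>0$ independent of $t$. We also have $|w|=O(\mu^2)$ and $t^j|x_j||x_{j-1}|\le t^{1/2}\mu^2$. So the last two terms are $O(t^{1/2}\mu^4)$. Fix $t$ so small that $K'>0$ on $\mathfrak e'\setminus0$.

*The base.* We use a familiar rescaling for fibrations (compare [Ch]). Choose a splitting $\mathfrak e=\mathfrak e_0\oplus\mathfrak e'$ and make it orthogonal. On $\mathfrak e_0$ take $s^{-2}$ times an inner product given by induction. In orthonormal coordinates,
$$B_{(u,x')}(v,y')=\big(sB^0_uv,\ \ B'_{x'}y'+sR_1(u,y')+sR_2(x',v)+s^2R_3(u,v)\big),$$
where the $R_j$ are fixed sesquilinear maps. Let $x=(s^{-1/2}u,x')$ with $|u|^2+|x'|^2=1$. As $s\to0$,
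$$B_xx\to(B^0_uu,B'_{x'}x'),\qquad B_x^*x\to(B_u^{0*}u,B'^*_{x'}x'),\qquad K(x)\to K^0(u)+K'(x'),$$
uniformly in $(u,x')$. The last limit is positive, so $K>0$ for small $s$. ∎

This proves (e)⇒(d) in Theorem 1.2. Assume (d), and extend the metric to an invariant Riemannian metric on $M$, which is complete. By the Ahlfors–Schwarz lemma, horizontal discs are uniformly Lipschitz from the Poincaré metric to this metric. So $d_{M,D}$ dominates a multiple of a complete distance, which gives (c). The implications (c)⇒(b)⇒(a) are immediate.

## 4. Examples of directed Siegel domains

### 4.1. Rank one

A *chain* consists of complex vector spaces $V_0=\mathbb C,V_1,\dots,V_k$ and sesquilinear maps $\beta_j:V_j\times V_j\to V_{j-1}$. We require that $\beta_1$ be Hermitian and positive definite, and that $\beta_j(x,x)\ne0$ for $x\ne0$.

By (3.2), a Siegel triple of rank one determines a chain. The chain is an invariant of the triple. Indeed, $B_xx=x$ forces $b=|b|^2+H$, hence $0\le b\le1$, and then $x_k=\dots=x_1=0$. So $\varepsilon$ is the only nonzero solution, and the $V_j$ are the eigenspaces of $B_\varepsilon$.

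**Proposition 4.1.** *Every chain arises from a Siegel triple of rank one.*

*Proof.* We imitate Kac's construction from a local Lie algebra [Ka]. Put $V=\bigoplus_{j\ge1}V_j$. Let $\mathfrak l$ be generated by $V$, $\bar V$ and a central element $e$, subject to the following relations for $x\in V_j$ and $y\in V_l$:
$$[x,\bar y]=\begin{cases}0&j\ne l,\\-2i\beta_1(x,y)e&j=l=1,\\\beta_j(x,y)-\overline{\beta_j(y,x)}&j=l\ge2.\end{cases}$$
These are compatible with conjugation, with $e$ real.

In the enveloping algebra, the relations move letters of $V$ to the left and letters of $\bar V$ to the right. The only overlaps are the words $\bar yex$, and these are resolvable. By the diamond lemma [Be], the free Lie algebras $L(V)$, $L(\bar V)$ and the line $\mathbb Ce$ embed independently in $\mathfrak l$. By induction $[\bar V,L(V)]\subset L(V)+\bar V+\mathbb Ce$, so their sum is all of $\mathfrak l$.

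Give $V_j$ and $\bar V_j$ the weight $2^{-j}$, and $e$ the weight $1$. Divide by the elements of weight greater than $1$, and adjoin the grading derivation $h$. Put
$$\mathfrak p=\mathbb Ch+L(\bar V),\qquad\mathfrak d=\mathfrak p+V+\mathbb Ce.$$
The inclusion $[\mathfrak p,\mathfrak d]\subset\mathfrak d$ holds on generators of $\mathfrak p$. The subspace $\mathfrak d$ generates, and (S1)–(S4) are immediate. Applying $\operatorname{Ad}(\exp ie)$ gives the required triple. ∎

For $j\ge2$, these examples admit no invariant closed $(1,1)$-form $\omega$ that is positive on $V_j\ne0$. To see this, apply $d\omega=0$ to $(\varepsilon,\bar\varepsilon,y)$ with $y\in V_l$, $l\ge1$. This gives $(1+2^{-l})\,\omega(y,\bar\varepsilon)=0$. Applying it next to $(\bar\varepsilon,x,\bar x)$ with $x\in V_j$ gives $\omega(x,\bar x)=0$.

### 4.2. Two explicit domains

For $k=1$ one finds the ball, and also the contact manifold $\mathbb B^2\times\mathbb C$ of [BMU], in which $\mathfrak g_{3/2}\ne0$. For $k=2$, consider
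$$M=\{\operatorname{Im}w>\phi\}\subset\mathbb C^4,\qquad\phi=|z_2|^2+2\operatorname{Re}(z_3\bar z_1)+\tfrac14|z_1|^4,\qquad D=\ker(dz_3-z_1dz_2).$$
The domain itself appears in [EI]; see also Penney's nil-balls [Pe]. Translations of $z_2$ and $z_3$, and the maps
$$(z_1,z_2,z_3)\mapsto\big(z_1+c,\ z_2-\bar cz_1,\ z_3+cz_2-\tfrac12\bar cz_1^2-|c|^2z_1\big),$$
preserve $D$ and change $\phi$ by pluriharmonic polynomials. They therefore lift to $M$. Together with the real translations of $w$ and the dilations of weights $\frac14,\frac12,\frac34,1$, they generate a transitive solvable group.

Along a horizontal curve, $\partial\bar\partial\phi=|z_2'+\bar z_1z_1'|^2$. On a horizontal map $\mathbb C\to M$, the negative subharmonic function $\phi-\operatorname{Im}w$ is constant. Hence $z_2'+\bar z_1z_1'=0$. Applying $\bar\partial$ gives $z_1'=0$, and it follows that the map is constant.

## 5. Kobayashi hyperbolic homogeneous manifolds of solvable groups

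### 5.1. Lie algebra structures

**Proposition 5.1.** *Let $\mathbf t$ be reduced and anisotropic, with $\mathfrak g\ne0$. After moving the base point within $M(\mathbf t)$, there are $h,e\in\mathfrak g$ with $[h,e]=e$ and the following properties. Define $\mathfrak p,\mathfrak d,E_\lambda$ as in Definition 1.1, grading by the real parts of the eigenvalues of $\operatorname{ad}h$.*

1. *$h\in\mathfrak p$, all weights lie in $[0,1]$, and $\mathfrak g^{\mathbb C}=(\mathfrak p+\bar{\mathfrak p})\oplus\mathbb Ce$. Moreover $\mathfrak p_\lambda\cap\bar{\mathfrak p}_\lambda=0$ for $\lambda\ne0$.*
2. *(S2) holds, and $[x,\bar x]\ne0$ for $0\ne x\in E_\lambda$, $0<\lambda<1$.*
3. *Some minimal ideal of $\mathfrak g$ lies in $\mathfrak g_1$ and contains an element $e^*\equiv e$ modulo $\mathfrak p_1+\bar{\mathfrak p}_1$.*

*Proof.* **Step 1: an affine action.** Identify a minimal ideal $\mathfrak a$ with $\mathbb K=\mathbb R$ or $\mathbb C$, so that $[X,y]=\chi(X)y$ for a character $\chi:\mathfrak g\to\mathbb K$. By Lemma 2.2, $\mathfrak a\cap\mathfrak q=0$. If $\mathfrak a^{\mathbb C}\cap\mathfrak q$ were nonzero, it and its conjugate would span $\mathfrak a^{\mathbb C}$, and $\mathfrak a$ would be complete. So $\mathfrak a^{\mathbb C}\cap\mathfrak q=0$.

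Let $\mathfrak j$ be the subalgebra of those $X\in\mathfrak g$ with $X-i\tau(X)\in\mathfrak q$ for some $\tau(X)\in\mathfrak a$. The vector fields
$$\xi_X(t)=\tau(X)+[X,t]$$
form a subalgebra $\mathfrak h$ of the affine algebra of $\mathbb K$. The pairs in $\mathfrak q\times\bar{\mathfrak q}$ that are congruent modulo $\mathfrak a^{\mathbb C}$ are exactly $(X-i\tau(X),X+i\tau(X))$ with $X\in\mathfrak j^{\mathbb C}$. Hence, for $t\in\mathfrak a^{\mathbb C}$,
$$\big(\operatorname{Ad}(\exp2it)\mathfrak q+\bar{\mathfrak q}\big)\cap\mathfrak a^{\mathbb C}=\{\xi_X(t):X\in\mathfrak j^{\mathbb C}\}.\tag{5.1}$$
The sum in parentheses always maps onto $\mathfrak g^{\mathbb C}/\mathfrak a^{\mathbb C}$.

Taking $t=0$ shows that $\mathfrak h$ is transitive at $0$. Let $U_0\subset\mathfrak a$ be the space of translations in $\mathfrak h$. Since $\mathfrak a$ is not complete, (5.1) gives $U_0\ne\mathfrak a$. A transitive algebra of Euclidean motions of $\mathbb K$ contains all translations. So there is $h\in\mathfrak j$ with $\operatorname{Re}\chi(h)=1$. Put $e^*=\tau(h)/\chi(h)$, so that $\xi_h(-e^*)=0$. There are two cases:

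- **(i)** $\dim\mathfrak a/U_0=1$. Then $\chi(\mathfrak j)=\mathbb R$ and $\mathfrak h=U_0+\mathbb R\xi_h$.
- **(ii)** $\mathbb K=\mathbb C$ and $U_0=0$. Then $\mathfrak h$ is abelian, so $\mathfrak h=\mathbb K\xi_h$.

Define $\mathfrak p$ and $\mathfrak d$ using $e^*$ in place of $e$. Then $h\in\mathfrak p$, $Z=G^{\mathbb C}/P$ and $o=\exp(ie^*)P$. Points $gP$ and $g'P$ are opposite when $\bar g'^{-1}g$ lies in the open $(\bar P,P)$-double coset $\mathcal O^*=\exp(ie^*)\mathcal O\exp(ie^*)$. By (5.1),
$$\mathfrak g^{\mathbb C}/(\mathfrak p+\bar{\mathfrak p})\cong U:=(\mathfrak a/U_0)^{\mathbb C}.$$
In case (ii), (5.1) also shows that $\exp y\in\mathcal O^*$ for all $y\in\mathfrak a^{\mathbb C}$ outside the two eigenlines of $\mathbb K$.

**Step 2: the weights.** The spaces $\mathfrak p$ and $\mathfrak d$ are graded, and $\mathfrak a\subset\mathfrak g_1$. Elements of nonzero weight lie in $[\mathfrak g,\mathfrak g]^{\mathbb C}$, so they are ad-nilpotent and commute with $\mathfrak a$. A real one in $\mathfrak p$ therefore lies in $\mathfrak q$, and vanishes by Lemma 2.2. Thus $\mathfrak p_\lambda\cap\bar{\mathfrak p}_\lambda=0$ for $\lambda\ne0$. For $\lambda\ne0,1$ we get
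$$\mathfrak g_\lambda^{\mathbb C}=\mathfrak p_\lambda\oplus\bar{\mathfrak p}_\lambda,\qquad\mathfrak d_\lambda=\mathfrak p_\lambda\oplus E_\lambda,\qquad\mathfrak d_\lambda\cap\bar{\mathfrak d}_\lambda=E_\lambda\oplus\bar E_\lambda.$$

Let $\lambda\ne0$ and $0\ne x\in E_\lambda$. If $[x,\bar x]=0$, then
$$\exp(-\bar\eta\bar x)\exp(2ie^*)\exp(\zeta x)=\exp(\zeta x)\exp(2ie^*)\exp(-\bar\eta\bar x)\in\bar P\mathcal O^*P=\mathcal O^*.$$
So $\exp(ie^*)\exp(\zeta x)P$ would be a null curve. Hence $[x,\bar x]$ is a nonzero element of $\mathfrak d_{2\lambda}\cap\bar{\mathfrak d}_{2\lambda}$. Therefore
$$E_\lambda\ne0,\quad\lambda\ne0,\tfrac12\quad\Longrightarrow\quad E_{2\lambda}\ne0.$$
There are only finitely many weights. So, for $\lambda\neq 0$, we have $E_\lambda=0$ unless $\lambda=2^{-j}$ with $j\ge1$. In particular $E_1=0$, and $\mathfrak d_1/\mathfrak p_1$ injects into $U$.

By (2.1), $\mathfrak g^{\mathbb C}/\mathfrak p$ has no negative weight. So $\mathfrak g_{<0}\subset\mathfrak p\cap\bar{\mathfrak p}$, and $\mathfrak g_{<0}=0$. Now $\mathfrak g_{>1}$ is a nilpotent ideal whose complexification is the sum of $\mathfrak p_{>1}\subset\mathfrak q$ and its conjugate. It is therefore complete, hence zero. Thus $\mathfrak g_1$ is an abelian ideal commuting with $\mathfrak g_{>0}$.

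Since $U\ne0$, (2.1) shows that $\mathfrak d/\mathfrak p$ has a positive weight. By repeated doubling, $\mathfrak d_1\ne\mathfrak p_1$.

**Step 3: exclusion of case (ii).** In this case $\mathfrak j\subset\mathfrak p\cap\bar{\mathfrak p}$ and $\chi(\mathfrak j)=\mathbb K$. So the image of $\mathfrak d_1$ in $U=\mathfrak a^{\mathbb C}$ contains an eigenvector $y$ of $\mathbb K$. Choose $x\in\mathfrak d_1$ with $x\equiv y$ modulo $\mathfrak p_1+\bar{\mathfrak p}_1$.

The points $\exp(sx)P$, $s\in\mathbb C^*$, are pairwise opposite, because $sy-\bar s'\bar y$ lies in neither eigenline. Each of them is a $G_1$-translate of $\exp(sy)P$. That point belongs to the connected set $\{\exp(y')P:y'\in\mathfrak a^{\mathbb C}\setminus\mathfrak a\}$ of self-opposite points, which contains $o$. So $\zeta\mapsto\exp(e^\zeta x)P$ is a null curve, a contradiction.

**Step 4: the element $e$.** Now $\dim U=1$, so $\mathfrak g_1^{\mathbb C}=\mathfrak d_1\oplus\bar{\mathfrak p}_1$. Hence $\mathfrak d_1\cap\bar{\mathfrak d}_1$ is a line, spanned by a real vector $e\notin\mathfrak p+\bar{\mathfrak p}$. It is stable under $\operatorname{ad}h$, so $[h,e]=e$.

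Since $o$ is self-opposite, $e^*\notin U_0$. We may therefore scale $e$ so that $e-e^*=\kappa+\bar\kappa$ with $\kappa\in\mathfrak p_1$. Then $\exp(ie)P=\exp(i\bar\kappa-i\kappa)\,o$ lies in $M(\mathbf t)$. We take it as the new base point. ∎

We keep this notation. Since $\operatorname{Ad}(\exp te)h=h-te$, we have
$$\exp y\in\mathcal O^*\iff y\notin\mathfrak p_1+\bar{\mathfrak p}_1\qquad(y\in\mathfrak g_1^{\mathbb C}).\tag{5.2}$$
All weights are nonnegative, so $\mathfrak d_0$ generates $\mathfrak g_0^{\mathbb C}$. Thus $\mathbf t_0=(\mathfrak g_0,\mathfrak p_0,\mathfrak d_0)$ is a triple.

**Lemma 5.2.** *The triple $\mathbf t_0$ is anisotropic.*

*Proof.* Suppose that $c(\zeta)P_0$ is a null curve, with $c:\mathbb C\to G_0^{\mathbb C}$ holomorphic and $c(0)=1$. We show that the horizontal curve $\exp(ie)c(\zeta)P$ is null as well.

Put $c^*(\eta)=\overline{c(\bar\eta)}$. For each $(\zeta,\eta)$ there is $g\in c(\zeta)P_0\cap c^*(\eta)\bar P_0$. Acting by the adjoint representation, we obtain
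$$\mathfrak g_1^{\mathbb C}=c\,\mathfrak p_1\oplus\mathbb Cu\oplus c^*\bar{\mathfrak p}_1,\qquad u=ge,\qquad\mathbb Cu=c\,\mathfrak d_1\cap c^*\bar{\mathfrak d}_1.\tag{5.3}$$
The element $c^{*-1}\exp(2ie)c$ lies in $\bar P\exp(2ig^{-1}e)P$. By (5.2), it suffices to prove that $e\notin c\,\mathfrak p_1+c^*\bar{\mathfrak p}_1$.

Let $k=\dim\mathfrak p_1$; we may assume $k\ge1$. Let $\sigma_0$ span $\Lambda^k\mathfrak p_1$, and put
$$\sigma(\zeta)=c(\zeta)\sigma_0,\qquad\omega(\eta)=c^*(\eta)(e\wedge\bar\sigma_0).$$
By (5.3), $F=\sigma\wedge\omega$ is a nowhere vanishing function. It is a finite sum $\sum_{j=1}^mf_j(\zeta)g_j(\eta)$; take $m$ minimal.

If $m\ge2$, choose $m+1$ generic values $\eta_l$. The nowhere vanishing entire functions $F(\cdot,\eta_l)$ are then pairwise nonproportional, and they satisfy a linear relation with nonzero coefficients. This contradicts Borel's theorem [L, Ch. VII], by which two functions in such a relation must be proportional. So $m=1$. Divide $\sigma$ by $f_1$, so that $\sigma\wedge\omega$ is independent of $\zeta$.

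Since $[\mathfrak d_0,\mathfrak p_1]\subset\mathfrak d_1$, we can write $\sigma'=\ell\sigma+u\wedge\rho$ with $\ell\in\mathbb C$. Taking the wedge product with $\omega$ gives $\ell=0$. So $u$ divides $\sigma'(\zeta)$. By conjugation it also divides the derivative of $\sigma^*(\eta)=\overline{\sigma(\bar\eta)}$. Therefore
$$\phi(\zeta,\eta)=\sigma(\zeta)\wedge e\wedge\sigma^*(\eta)\quad\text{satisfies}\quad\partial_\zeta\partial_\eta\phi=0.$$
Our normalization makes $\phi(\zeta,0)$ a nonzero constant, and by conjugation the same holds for $\phi(0,\eta)$. Hence $\phi$ is a nonzero constant, as required. ∎

### 5.2. Reduction to split groups

**Lemma 5.3.** *Let $\mathbf t$ be anisotropic. Then $M(\mathbf t)$ is contractible. Moreover, there is $\vartheta\in\mathfrak q$ whose eigenvalues on $\mathfrak g^{\mathbb C}/\mathfrak q$ all have positive real part.*

*Proof.* By (2.1), it is enough to find $\vartheta$ with this property on $\mathfrak f/\mathfrak q$. We use induction on $\dim\mathfrak g$. By Lemma 2.3 we may assume that $\mathbf t$ is reduced. By Lemma 5.2 the induction hypothesis applies to $\mathbf t_0$ and gives an element $\vartheta_0\in\mathfrak p_0$. Lie's theorem for $\mathfrak p_0$ shows that $\vartheta=\operatorname{Ad}(\exp ie)(\vartheta_0+Nh)$ works for large $N$.

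The map $M(\mathbf t)\to M(\mathbf t_0)$ is a homogeneous fibre bundle. Since its base is simply connected, $G_0\cap P_0$ is connected, and so acts on $\mathbb Re$ by positive scalars. The fibre is therefore $G_{>0}\exp(i\mathbb R_+e)P$. Consider the map
$$G_{>0}\times\mathbb R\to G_{>0}^{\mathbb C}/P_{>0},\qquad(n,t)\mapsto n\exp(ite)P_{>0}.$$
It is a local diffeomorphism at the origin by Proposition 5.1(1). It commutes with the contractions defined by the grading, so it is a diffeomorphism. Hence the fibre is contractible. ∎

**Proposition 5.4.** *Under condition (a) of Theorem 1.2, $M$ is a contractible domain in $\mathbb C^n$, and a split solvable group acts simply transitively on $(M,D)$.*

*Proof.* Write $M=G/\Gamma$ with $G$ simply connected, and let $\mathbf t$ be the associated triple. The generalized kernel of $\operatorname{ad}\vartheta$ lies in $\mathfrak q$. Like the generalized kernel of any inner derivation, it contains a Cartan subalgebra of $\mathfrak g^{\mathbb C}$.

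In a connected solvable group, the normalizer of a Cartan subalgebra is connected. By conjugacy of Cartan subalgebras in $\mathfrak q$, the normalizer of $\mathfrak q$ in $G^{\mathbb C}$ is therefore $Q$. So $\Gamma\subset G\cap Q$. The latter group is connected by Lemma 5.3, and has the same Lie algebra as $\Gamma$. Thus $M=M(\mathbf t)\subset Z\cong\mathbb C^n$.

Let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak g$. By conjugacy it fixes a point $p\in Z$. The roots $\alpha$ of $\mathfrak c$ extend to characters of $\mathfrak g$. For $X\in\mathfrak g$, let $\delta_X$ act on each root space $\mathfrak g^\alpha$ as $i\operatorname{Im}\alpha(X)$. These are commuting real derivations that preserve every $\mathfrak c$-stable subspace of $\mathfrak g^{\mathbb C}$.

The closure $T$ of the group they generate is a compact torus. It acts on $Z$, fixing $p$ and preserving the distribution. It is connected and normalizes $G$, so it preserves the open orbit $M$.

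The torus $T$ acts trivially on $\mathfrak g/[\mathfrak g,\mathfrak g]$. Hence $X+\delta\mapsto\delta_X+\delta$ integrates to a homomorphism $\pi:G\rtimes T\to T$ that is the identity on $T$. Its kernel $S$ is connected, with Lie algebra $\{X-\delta_X\}$. This algebra has the roots $\operatorname{Re}\alpha$, so it is split.

Since $M$ is simply connected, the isotropy group of $G\rtimes T$ is connected, and its fundamental group maps onto $\pi_1(T)$. So $\pi$ maps the isotropy group onto $T$, which means that $S$ is transitive. After division by the kernel of the action, Lemma 2.2 shows that the isotropy group of $S$ is discrete. It is trivial because $M$ is simply connected. ∎

### 5.3. Proof of Theorem 1.2

It remains to prove (a)⇒(e). By Proposition 5.4, we may assume that $\mathfrak g$ is split and $\mathfrak g\cap\mathfrak q=0$. We use induction on $\dim\mathfrak g$, and assume $\mathfrak g\ne0$.

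Let $\mathfrak b$ be the largest complete ideal and $\mathbf t'$ the reduced quotient. By Lemma 2.3, $\mathfrak g'\ne0$ and $M(\mathbf t')$ contains no horizontal entire curve. By Lemma 2.2, $\mathfrak g'\cap\mathfrak q'=0$. Move the base point and choose $h',e'\in\mathfrak g'$ as in Proposition 5.1. Then $h'+ie'\in\mathfrak f'\cap\bar{\mathfrak q}'$.

*Lifting $h'$ and $e'$.* By Lemma 2.3, $\mathfrak f\cap\bar{\mathfrak f}=\mathfrak e\oplus\bar{\mathfrak e}$ maps isomorphically onto $\mathfrak f'\cap\bar{\mathfrak f}'$. Let $h+ie\in\mathfrak e$ be the lift of $h'+ie'$. The bracket $[h+ie,h-ie]$ lies in $\mathfrak f\cap\bar{\mathfrak f}$, so $[h,e]=e$. Defining $\mathfrak p$ and $\mathfrak d$ as in Definition 1.1, we have $h\in\mathfrak p$ and $e\in\mathfrak d$.

The space $\mathfrak k=\mathfrak q\cap\mathfrak b^{\mathbb C}=\mathfrak f\cap\mathfrak b^{\mathbb C}$ is normalized by $\mathfrak f$, so it is an ideal of $\mathfrak g^{\mathbb C}$. It therefore also equals $\mathfrak p\cap\mathfrak b^{\mathbb C}$ and $\mathfrak d\cap\mathfrak b^{\mathbb C}$. Counting dimensions gives $\mathfrak b^{\mathbb C}=\mathfrak k\oplus\bar{\mathfrak k}$. Proposition 5.1 now yields $\mathfrak g^{\mathbb C}=(\mathfrak p+\bar{\mathfrak p})\oplus\mathbb Ce$, and a second dimension count gives $\mathfrak p\cap\bar{\mathfrak p}=\mathbb Ch$. It also yields (S2) and the nonvanishing in (S3).

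By (2.1) and (S1) there are no negative weights. The nilpotent part of $\operatorname{ad}h$ is a derivation that preserves $\mathfrak p$ and $\mathfrak d$ and kills $e$. It therefore preserves $\mathfrak q$ and $\mathfrak f$, and vanishes by Lemma 2.2.

*The sign in (S3).* Let $0\ne x\in E_{1/2}$. Then $i[x,\bar x]=He$ with $H$ real and nonzero. In $G'^{\mathbb C}$, omitting primes, we have
$$\exp(-\bar\zeta\bar x)\exp(2ie)\exp(\zeta x)=\exp(\zeta x)\exp\big(i(2-H|\zeta|^2)e\big)\exp(-\bar\zeta\bar x).$$
If $H<0$, then by (5.2) all points of the horizontal entire curve $\exp(ie)\exp(\zeta x)P'$ are self-opposite. This curve would lie in $M(\mathbf t')$, which is impossible. So $H>0$.

*Condition (S4).* The triple in (S4) is split and has zero isotropy algebra. By induction it suffices to show that its orbit contains no horizontal entire curve. Suppose that $c(\zeta)P_0$ is one, and let $c'$ denote the image of $c$ in $G'^{\mathbb C}$.

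Since $\mathfrak g'$ is split, the minimal ideal in Proposition 5.1(3) is $\mathbb Re^*$. For each $\zeta$, write $c'(\zeta)\in gP_0'$ with $g\in G_0'$. Then
$$\exp(ie^*)c'(\zeta)P'=g\exp(ite^*)P'\quad\text{for some }t>0.$$
This point lies in $M(\mathbf t')$. The resulting curve is horizontal, and it is nonconstant because $\mathfrak d/\mathfrak p\cong\mathfrak d'/\mathfrak p'$. This contradiction proves (S4) and completes the proof. ∎

### 5.4. Proofs of Theorem 1.3 and Corollary 1.4

For a Kobayashi hyperbolic $(M,D)$, the automorphism group is a Lie group with compact isotropy [S, Proposition 2.5]. Let $A$ be its identity component and $L$ the isotropy group at $o$.

*Proof of Theorem 1.3.* Let $G\subset A$ be the simply transitive group of a Siegel triple, so that $A=LG$. The formula for $\vartheta$ in Lemma 5.3, applied inductively to Definition 1.1, gives an element $\vartheta\in\mathfrak q\cap(\mathfrak g+[\mathfrak g,\mathfrak g]^{\mathbb C})$ whose eigenvalues on $T_{M,o}$ have positive real part.

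Let $\mathfrak u$ be the ideal of those $Y\in\operatorname{Lie}A$ for which the $A$-conjugacy class of $\operatorname{ad}Y$ is bounded. Every element of $\mathfrak g$ has imaginary eigenvalues on $\mathfrak u$. By Lie's theorem the same holds for $\vartheta$. So the evaluation map $\mathfrak u^{\mathbb C}\to T_{M,o}$ is zero. Since $A$ acts effectively, $\mathfrak u=0$. In particular $\operatorname{Lie}A$ has trivial centre.

For $X\in\mathfrak g$, let $\delta$ be the elliptic Jordan component of $\operatorname{ad}X$ on $\operatorname{Lie}A$. It is a derivation that kills $\mathfrak g$, so it commutes with $\operatorname{Ad}G$. Since $A=LG$, its conjugacy class is bounded. The identity $\operatorname{ad}(\delta Y)=[\delta,\operatorname{ad}Y]$ then gives $\delta Y\in\mathfrak u$ for all $Y$. Hence $\delta=0$.

Thus $\operatorname{Ad}G$ is a connected real triangular subgroup of $\operatorname{Ad}A$. It is maximal, because $\mathfrak g$ is complementary to $\operatorname{Lie}L$. By Vinberg's theorem [V], the maximal connected triangular subgroups of a connected real linear group are conjugate. So any two such groups $G$ are conjugate in $A$, and hence by an element of $L$. That element induces an isomorphism of the triples. The converse is clear. ∎

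*Proof of Corollary 1.4.* Directed Siegel domains are contractible by Theorem 1.2. Conversely, if $M=A/L$ is contractible, then $L$ is a maximal compact subgroup of $A$. So every compact subgroup of $A$ has a fixed point.

Let $R$ be the radical of the given linear group, and let $K_1A_1N_1$ be an Iwasawa decomposition of a Levi subgroup. By linearity $K_1$ is compact, so it fixes a point of $M$. The solvable group $RA_1N_1$ is therefore transitive, and Theorem 1.2 applies. ∎
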